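\documentclass[a4paper,10pt]{article}

\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\dR}{\mathbb{R}}
\newcommand{\dZ}{\mathbb{Z}}
\newcommand{\dN}{\mathbb{N}}
\newcommand{\dQ}{\mathbb{Q}}
\newcommand{\hD}{\widehat{\Delta}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\reg}{reg}

\begin{document}
\title{Regularity of spline modules in higher dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study piecewise polynomial functions of class $C^r$ on arbitrary triangulations in $\dR^n$, $n\geq 3$. We prove that the largest possible Castelnuovo--Mumford regularity of the spline module lies between $\frac38 2^nr$ and $2^nr+2$. The same is true for the least degree that guarantees locally supported bases, or convergence when the mesh is scaled down. The lower bounds come from triangulations on which every spline of smaller degree takes the values of a single polynomial on a prescribed set of vertices.
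\end{abstract}

{\renewcommand{\thefootnote}{}\footnotetext{2020 \emph{Mathematics Subject Classification.} 41A15, 13D02, 41A63, 65N30}}

\section{Introduction}
\label{sec:Intro}

Given a triangulation $\Delta$ of a region in $\dR^n$ and an integer $r\geq 1$, we write $S^r_d(\Delta)$ for the space of functions of class $C^r$ which are polynomials of degree at most $d$ on each simplex. By work of Billera and Rose (see \cite{BR}), these spline spaces are the graded pieces of a finitely generated module $C^r(\hD)$ over $S=\dR[x_0,\ldots,x_n]$. If $d$ is large, then $S^r_d(\Delta)$ is governed by local data: its dimension is a sum of contributions from the faces of $\Delta$, it has a basis with small supports, and it can be used for approximation. If $d$ is small, all of this may fail. A basic problem of the theory is to find out how large $d$ has to be when nothing is assumed about $\Delta$. In algebraic terms, one asks for the best uniform bound on the Castelnuovo--Mumford regularity $\reg C^r(\hD)$. We solve this problem up to a factor of about $8/3$, for all $n\geq 3$ and all $r$.

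The planar case has a long history, for which we refer to \cite{LS}. Degree $3r+2$ suffices for full approximation order (\cite{BH}) and for local bases (\cite{Hong,IS}), and it cannot be lowered for the former (\cite{BJ}). Mere convergence can fail in degrees up to $(3r+1)/2$, see \cite{BD}. Regularity was brought into the subject by Schenck and Stiller (\cite{SS}); see \cite{DiP} for upper and \cite{SSY} for lower bounds. For $n=3$, Alfeld, Schumaker and Sirvent (\cite{ASS}) obtained local bases for $d\geq 8r+1$. In general dimension, the degree $2^nr+1$ appears in the study of \emph{supersplines}, on which one imposes extra smoothness along the faces of codimension at least two (see \cite{Zen,CL,AS}), and Hu, Lin and Wu (\cite{HLW}) have constructed conforming finite elements of this degree.

Much less is known in the opposite direction. Hu, Lin, Wu and Yuan (\cite{HLWY}) show that degree $2^nr+1$ is needed to obtain an extendable finite element from a superspline space. This concerns one way of producing splines, and it leaves open whether the full space $S^r_d(\Delta)$ behaves well in much lower degree. The obstructions that we are aware of for the full space come from the extra smoothness which is forced at special vertices, such as the centre of an Alfeld split (see \cite{Sch,FH}), and they grow linearly with $n$. We prove that exponential degree is necessary, even if one only asks for convergence.

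We first fix our terminology. Faces of a simplicial complex are identified with their vertex sets. A \emph{triangulation} is a simplicial complex $\Delta$ in $\dR^n$ of pure dimension $n$ such that any two $n$-simplices containing a face $\tau$ (possibly empty) are joined by a chain of $n$-simplices containing $\tau$ in which consecutive members share an $(n-1)$-face. This holds if the support of $\Delta$ is a connected manifold with boundary. Triangulations are finite, except for the \emph{periodic} ones. These have support $\dR^n$ and are invariant under $\dZ^n$, with finitely many orbits of simplices.

\begin{definition}\label{def:spline}
Let $\Sigma$ be a simplicial fan in a real vector space $V$, all of whose maximal cones have dimension $\dim V$. We denote by $C^r(\Sigma)$ the graded module of continuous functions $s$ on the support of $\Sigma$ which are given by a polynomial $s_\sigma$ on each maximal cone $\sigma$, and which satisfy
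\begin{equation}\label{eq:smooth}
s_\sigma-s_{\sigma'}\in(\ell_\phi^{r+1})
\end{equation}
whenever $\phi=\sigma\cap\sigma'$ spans a hyperplane $\{\ell_\phi=0\}$.
\end{definition}

For $v\in\dR^n$ put $\widehat v=(1,v)\in\dR^{n+1}$, and let $\hD$ be the fan of cones over the simplices of $\Delta$. Homogenization identifies $S^r_d(\Delta)$ with $C^r(\hD)_d$ (see \cite{BR}). For a face $\tau$, let $V_\tau$ be the quotient of $\dR^{n+1}$ by the span of the $\widehat v$, $v\in\tau$. The images of the cones over the simplices containing $\tau$ form a fan $\Sigma_\tau=\Sigma_\tau(\Delta)$ in $V_\tau$, the \emph{normal fan} of $\tau$. For the fans $\hD$ and $\Sigma_\tau$ of a triangulation, continuity follows from \eqref{eq:smooth}.

Our main tool is a doubling principle for the values of splines on rays. Suppose that $\Delta$ contains a large complete bipartite graph, and that at each of its vertices, every spline agrees to order $k$ with some polynomial along the edges of the graph. If $d\leq 2k$, the jets at the two ends of an edge overlap, and this forces the values at the vertices on one side to be those of a single polynomial. Such a statement about $\hD$ is exactly the hypothesis needed in the next dimension, so the argument can be iterated. Iterating it naively would require complete skeleta, which embed only up to half the dimension. We use instead a hierarchy of thinner and thinner simplices, and this gains a factor of two in every dimension. Put
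\[
\mu:=\left\lfloor\frac{3r+1}{2}\right\rfloor,\qquad \kappa:=2^{n-2}\mu\ \geq\ \tfrac38\,2^nr.
\]

\begin{theorem*}[see Theorems \ref{thm:upper} and \ref{thm:lower} and section \ref{sec:bounds}]
Let $n\geq 3$ and $r\geq 1$.
\begin{enumerate}
\item For every triangulation $\Delta$ in $\dR^n$ we have $\reg C^r(\hD)\leq 2^nr+2$. If $d\geq 2^nr+1$, then $S^r_d(\Delta)$ has a basis of splines supported in stars of vertices.
\item Let $W$ be any finite set in the interior of a convex polytope $P\subset\dR^n$. There is a triangulation $\Delta$ of $P$, having the points of $W$ among its vertices, such that for $d\leq\kappa$ every $s\in S^r_d(\Delta)$ agrees on $W$ with a polynomial of degree at most $d$. For suitable $W$, we have $\reg C^r(\hD)>\kappa$, and $S^r_d(\Delta)$ has no basis as in part 1 for any $d\leq\kappa$.
\item There is a periodic triangulation $\Delta$ of $\dR^n$ such that for $d\leq\kappa$, every limit in $L^1_{\rm loc}$ of splines $s_h\in S^r_d(h\Delta)$, $h\to 0$, is a polynomial.
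\end{enumerate}
\end{theorem*}

The optimal degree is therefore of order $2^nr$ for each of the three questions. We do not determine the constant in front of $2^nr$.

Section \ref{sec:filtration} contains the upper bound. In section \ref{sec:rigid} we prove the doubling principle and treat the fans in dimension three from which the iteration starts. The triangulations are built in section \ref{sec:construction}. In section \ref{sec:bounds} we deduce the lower bounds and list some numerical values.

\section{Filtration by order of vanishing on $C^r(\hD)$}
\label{sec:filtration}

In this section we filter the spline module by the order of vanishing along the faces of $\Delta$, and we describe the graded pieces in large degree. The orders we use double with the codimension. This choice is classical (see \cite{CL,AS,HLW}), and the construction of local splines below extends the one given for $n=3$ in \cite{ASS}. In order to bound the regularity, we also keep track of the module structure.

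Let $\Delta$ be a triangulation in $\dR^n$. Put $\rho_i=2^{n-1-i}r$ for $-1\leq i\leq n-1$, put $\rho_n=0$, and write $\rho_\tau=\rho_{\dim\tau}$. Let $d_0=\rho_{-1}+1=2^nr+1$. For a nonempty face $\tau$, let $I_\tau\subset S$ be the ideal of the span of the $\widehat v$, $v\in\tau$. We choose linear forms $t_v=t_{\tau,v}$, $v\in\tau$, which restrict to the basis dual to the $\widehat v$ on this span. Then
\[
S=\bigoplus_{\alpha\in\dN^\tau}t^\alpha\,\dR[V_\tau],\qquad S/I_\tau=\dR[t_v\,|\,v\in\tau].
\]
A \emph{piecewise form} on a fan is a family of forms of the same degree, indexed by the maximal cones and subject to no condition. If $s=(s_\sigma)$ is a piecewise form of degree $d$ on $\hD$, the coefficients of $t^\alpha$ in the $s_\sigma$, $\sigma\supset\tau$, make up a piecewise form $s_{\tau,\alpha}$ of degree $d-|\alpha|$ on $\Sigma_\tau$. We say that $s$ is
\begin{itemize}
\item \emph{flat along $\tau$} if $s_\sigma\in I_\tau^{\rho_\tau+1}$ for all $n$-simplices $\sigma\supset\tau$;
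\item \emph{smooth along $\tau$} if \eqref{eq:smooth} holds modulo $I_\tau^{\rho_\tau+1}$ for all $\phi\supset\tau$. Equivalently, $s_{\tau,\alpha}\in C^r(\Sigma_\tau)$ whenever $d-|\alpha|\leq\rho_\tau$.
\end{itemize}
Since $\rho_{n-1}=r$, a piecewise form is a spline if and only if it is smooth along all $(n-1)$-faces.

Let $\eta\subset\tau$ be nonempty, and write $\alpha(\eta)=\sum_{v\in\eta}\alpha_v$. The ideal $I_\eta$ is generated by $I_\tau$ and the $t_v$ with $v\in\tau\setminus\eta$. Hence the degree $d$ part of $I_\eta^m$ is the sum of the spaces $t^\alpha\dR[V_\tau]_{d-|\alpha|}$ with $d-\alpha(\eta)\geq m$. Moreover, $\ell_\phi\in\dR[V_\tau]$ for $\phi\supset\tau$. For every $\alpha$ with $d-\alpha(\eta)\leq\rho_\eta$ we thus obtain
\begin{equation}\label{eq:faces}
s\text{ flat along }\eta\ \Longrightarrow\ s_{\tau,\alpha}=0,\qquad\quad
s\text{ smooth along }\eta\ \Longrightarrow\ s_{\tau,\alpha}\in C^r(\Sigma_\tau).
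\end{equation}
The exponents which matter for $\tau$ and are not controlled by a smaller face form the set
\[
A_\tau(d):=\left\{\alpha\in\dN^\tau\ \middle|\ 0\leq d-|\alpha|\leq\rho_\tau,\ \ d-\alpha(\eta)>\rho_\eta\text{ for all }\emptyset\neq\eta\subsetneq\tau\right\}.
\]

\begin{proposition}\label{prop:lift}
Let $d\geq d_0$ and $\alpha\in A_\tau(d)$, and let $g$ be a piecewise form of degree $d-|\alpha|$ on $\Sigma_\tau$. There is a piecewise form $s$ of degree $d$ on $\hD$ such that
\begin{enumerate}
\item $s_\sigma\equiv t^\alpha g_\sigma \bmod I_\tau^{\rho_\tau+1}$ if $\sigma\supset\tau$, and $s_\sigma=0$ otherwise;
\item $s$ is flat along every nonempty face which does not contain $\tau$.
\end{enumerate}
If $g\in C^r(\Sigma_\tau)$, then $s$ can be chosen in $C^r(\hD)$.
\end{proposition}

\begin{proof}
Let $\sigma\supset\tau$ be an $n$-simplex, and let $\lambda_v$, $v\in\sigma$, be the coordinates dual to the $\widehat v$. For $\eta\subset\sigma$, the ideal $I_\eta^m$ is spanned by the monomials $\lambda^\beta$ with $\delta_\eta(\beta):=\sum_{v\notin\eta}\beta_v\geq m$. Every monomial $\lambda^\beta$ of $t^\alpha g_\sigma$ satisfies $\delta_\eta(\beta)>\rho_\eta$ for all $\eta\subsetneq\tau$. For $\eta\neq\emptyset$ this holds because $\alpha\in A_\tau(d)$, and for $\eta=\emptyset$ because $d\geq d_0$. We obtain $s_\sigma$ from $t^\alpha g_\sigma$ by keeping only the monomials with $\delta_\tau(\beta)\leq\rho_\tau$. This gives 1, and it gives 2 for the faces $\eta\subsetneq\tau$. Suppose that $\eta\subset\sigma$ and that neither of $\eta$, $\tau$ contains the other. Then $\eta\cap\tau$ has smaller dimension than both, so $\rho_{\eta\cap\tau}\geq\rho_\eta+\rho_\tau$. The monomials that were kept satisfy
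\[
\delta_\eta(\beta)\geq\delta_{\eta\cap\tau}(\beta)-\delta_\tau(\beta)>\rho_{\eta\cap\tau}-\rho_\tau\geq\rho_\eta,
\]
which proves 2. We denote this piecewise form by $e(\tau,\alpha,g)$.

Now let $g\in C^r(\Sigma_\tau)$ and start with $s=e(\tau,\alpha,g)$. By 1 and 2, it is smooth along $\tau$ and along all faces not containing $\tau$. We go through the faces $\tau'\supsetneq\tau$ of dimension less than $n$, in order of increasing dimension. When we reach $\tau'$, the form $s$ is smooth along all its nonempty proper faces. We replace $s$ by
\[
s-\sum_{\alpha'\in A_{\tau'}(d)}e(\tau',\alpha',s_{\tau',\alpha'}).
\]
This annihilates the coefficients $s_{\tau',\alpha'}$ with $\alpha'\in A_{\tau'}(d)$. The other coefficients with $d-|\alpha'|\leq\rho_{\tau'}$ are unchanged, and they are splines by \eqref{eq:faces}. Hence $s$ becomes smooth along $\tau'$. The correction is supported in the star of $\tau'$ and is flat along all faces not containing $\tau'$. It therefore preserves 1, 2 and the smoothness along the faces treated earlier. At the end, $s$ is smooth along all $(n-1)$-faces.
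\end{proof}

For a face $\tau$ of dimension $i$ and $0\leq k\leq\rho_i$, put $c_m=\rho_{i-m}+1-k$ for $1\leq m\leq i+1$. Let $J_{\tau,k}\subset S/I_\tau$ be the ideal spanned by the monomials $t^\alpha$ such that, for $1\leq m\leq i$, any $m$ entries of $\alpha$ have sum at least $c_m$. If $|\alpha|=d-k$, this condition says that $\alpha\in A_\tau(d)$.

\begin{lemma}\label{lem:linear}
For $e=d_0+1-k$, the ideal $(J_{\tau,k})_{\geq e}$ is generated in degree $e$ and has a linear resolution.
\end{lemma}

\begin{proof}
Write $J=J_{\tau,k}$. We may assume that $i\geq 1$, and we number the vertices of $\tau$ from $1$ to $i+1$. Let $t^\alpha$ be a minimal generator of $J$, say with $\alpha_1\leq\ldots\leq\alpha_{i+1}$. Since $\alpha_{i+1}$ cannot be lowered, there is an $m\leq i$ with $\alpha_1+\ldots+\alpha_m=c_m$ and $\alpha_m=\ldots=\alpha_{i+1}$. If $m\geq 2$, then $\alpha_m\leq c_m-c_{m-1}$. These differences increase with $m$, so $|\alpha|\leq c_{i+1}=e-1$. If $m=1$, then
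\[
|\alpha|=(i+1)c_1\leq(i+1)(\rho_{i-1}+1)-k\leq 2^i\rho_{i-1}+2-k=e,
\]
because $\rho_{i-1}\geq1$ and $2^i\geq 2i$. Hence $J_{\geq e}$ is generated in degree $e$.

An ideal generated in one degree has a linear resolution if it has linear quotients, that is, if its generators $u_1,u_2,\ldots$ can be ordered so that each $(u_1,\ldots,u_{j-1}):u_j$ is generated by variables (\cite[Proposition 8.2.1]{HH}). Fix $0<\eps<1/(i+1)$, and order the monomials of $J_e$ by nondecreasing values of $\Phi(\alpha)=\sum_v(\alpha_v^2+\eps v\alpha_v)$. Let $t^\alpha$ precede $t^\beta$, and choose $v$ such that $M=2\beta_v-1+\eps v$ is maximal. When we pass from $\beta$ to $\alpha$, each unit removed lowers $\Phi$ by at most $M$, and each unit added at $w$ raises $\Phi$ by at least $2\beta_w+1+\eps w$. So there is a $w$ with $\alpha_w>\beta_w$ and $2\beta_w+1+\eps w\leq M$. Then $\beta_w<\beta_v$, and the inequality is strict by the choice of $\eps$. The exponent of $t^\beta t_w/t_v$ lies on the segment between $\beta$ and its image under the transposition of $v$ and $w$. This monomial therefore belongs to $J_e$, and it precedes $t^\beta$. Thus $t_w$ lies in the colon ideal at $t^\beta$, and it divides $t^\alpha/\gcd(t^\alpha,t^\beta)$. This proves that $J_{\geq e}$ has linear quotients.
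\end{proof}

\begin{theorem}\label{thm:upper}
Let $\Delta$ be a triangulation in $\dR^n$. Then $\reg C^r(\hD)\leq 2^nr+2$. For $d\geq 2^nr+1$, the space $S^r_d(\Delta)$ has a basis of splines supported in stars of vertices, and its elements take arbitrary values at the vertices of $\Delta$.
\end{theorem}

\begin{proof}
Let $F^{i,k}\subset C^r(\hD)$ be the graded submodule of splines which are flat along all nonempty faces of dimension less than $i$, and which satisfy $s_\sigma\in I_\tau^k$ for all $i$-faces $\tau\subset\sigma$. We have $F^{0,0}=C^r(\hD)$, $F^{i,\rho_i+1}=F^{i+1,0}$ and $F^{n,1}=0$, so these modules form a finite filtration. For $0\leq k\leq\rho_i$, taking the classes of the $s_\sigma$ in $I_\tau^k/I_\tau^{k+1}$ defines an injective $S$-linear map
\begin{equation}\label{eq:symbol}
F^{i,k}/F^{i,k+1}\longrightarrow\bigoplus_{\dim\tau=i}C^r(\Sigma_\tau)_k\otimes_\dR J_{\tau,k}.
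\end{equation}
Its image lies in the indicated module by \eqref{eq:faces}. By Proposition \ref{prop:lift}, it is surjective in all degrees $d\geq d_0$, and each element of the summand of $\tau$ has a preimage supported in the star of $\tau$. This gives the basis. The case $i=k=0$ gives the statement about the values at the vertices.

By Lemma \ref{lem:linear}, the truncation $C^r(\hD)_{\geq d_0+1}$ has a finite filtration whose quotients have regularity at most $d_0+1$. The quotient of $C^r(\hD)$ by this truncation has finite length and lives in degrees at most $d_0$. Hence $\reg C^r(\hD)\leq d_0+1$.
\end{proof}

\section{Rigid sets of rays and stacked fans}
\label{sec:rigid}

We now turn to the algebraic part of the lower bound. We introduce the property that will be propagated from the normal fans of large faces to those of small faces, and we exhibit fans in dimension three for which it holds. Rays of a fan are represented by generating vectors.

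\begin{definition}
Let $\Sigma$ be a fan in $V$ as in Definition \ref{def:spline}. A set $W$ of rays of $\Sigma$ is \emph{$k$-rigid} if for every $d\leq k$ and every $s\in C^r(\Sigma)_d$, there is a form $p$ of degree $d$ on $V$ with $s(w)=p(w)$ for all $w\in W$. A finite set $U\subset V$ is \emph{$k$-dense} if no nonzero form of degree at most $k$ vanishes on it.
\end{definition}

Subsets of a $k$-rigid set are $k$-rigid. For a ray $w$ of $\Sigma$, we write $\Sigma/w$ for the fan in $V/\dR w$ formed by the images of the cones containing $w$.

\begin{proposition}\label{prop:doubling}
Let $W$ and $U$ be sets of rays of $\Sigma$ such that any two distinct rays $w\in W$ and $u\in U$ span a cone of $\Sigma$. Assume that
\begin{enumerate}
\item $U$ is $k$-dense;
\item for each $w\in W$, the image of $U\setminus\{w\}$ is $k$-rigid in $\Sigma/w$;
\item for each $u\in U$, the image of $W\setminus\{u\}$ is $k$-rigid in $\Sigma/u$.
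\end{enumerate}
Then $W$ is $2k$-rigid in $\Sigma$.
\end{proposition}

\begin{proof}
Let $s\in C^r(\Sigma)_d$ with $d\leq 2k$, and write $d=i+j$ with $0\leq i,j\leq k$. For $w\in W$ and $u\in U$, the function $s(aw+bu)$ of $a,b\geq 0$ is a binary form of degree $d$. Let $c(w,u)$ be the coefficient of $\binom{d}{j}a^ib^j$ in this form.

Fix $w\in W$ and a linear form $t$ with $t(w)=1$. On the cones containing $w$ we can write $s=\sum_m t^{d-m}s_m$, where $s_m\in C^r(\Sigma/w)_m$ and $s_0=s(w)$. For $m\leq\min(k,d)$, assumption 2 provides a form $p_m$ of degree $m$ on $V/\dR w$ which agrees with $s_m$ on the image of $U\setminus\{w\}$. We take $p_0=s_0$. Put $P=\sum_{m\leq\min(k,d)}t^{d-m}p_m$. Then $s(aw+bu)-P(aw+bu)$ is divisible by $b^{k+1}$ for every $u\in U$; for $u=w$ it is zero. Let $q_w(x)$ be the coefficient of $\binom{d}{j}a^ib^j$ in $P(aw+bx)$. This is a form of degree $j$ on $V$, and since $j\leq k$ we have
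\[
q_w(u)=c(w,u)\quad\text{for all }u\in U,\qquad\qquad q_w(w)=P(w)=s(w).
\]
In the same way, assumption 3 and the inequality $i\leq k$ give, for each $u\in U$, a form $q'_u$ of degree $i$ with $q'_u(w)=c(w,u)$ for all $w\in W$.

By assumption 1, evaluation on $U$ is injective on forms of degree $j$. Choosing a left inverse, we get forms $L_u$ of degree $j$ such that $q=\sum_{u\in U}q(u)L_u$ for every form $q$ of degree $j$. It follows that
\[
s(w)=q_w(w)=\sum_{u\in U}c(w,u)L_u(w)=\sum_{u\in U}q'_u(w)L_u(w)
\]
for all $w\in W$. Hence $s$ agrees on $W$ with the form $\sum_uq'_uL_u$ of degree $d$.
\end{proof}

To \emph{star} a three-dimensional simplicial cone at an interior ray means to replace it by the three cones spanned by this ray and its two-dimensional faces. A fan in a three-dimensional space is \emph{stacked} if it arises from a complete simplicial fan with four rays by finitely many such operations. The next lemma rests on the well-known extra smoothness at a planar vertex with three edges (see, e.g., \cite{FH}), whose proof we include.

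\begin{lemma}\label{lem:stackedrigid}
On a stacked fan, every spline of degree $d\leq\mu$ is a polynomial. In particular, the set of all its rays is $\mu$-rigid.
\end{lemma}

\begin{proof}
Consider first a complete simplicial fan in the plane with three rays. They lie on three distinct lines $\{\ell_i=0\}$. The jumps $F_i$ of a spline of degree $d$ satisfy $F_1+F_2+F_3=0$ and $F_i\in(\ell_i^{r+1})$. Suppose that they are not all zero. If they span a space of dimension one, then two of them are nonzero and proportional, so $d\geq 2r+2$. Otherwise the Jacobian determinant of $F_1,F_2$ is a nonzero form of degree $2d-2$. Up to sign it equals that of any two of the $F_i$, so it is divisible by $(\ell_1\ell_2\ell_3)^r$, and $2d-2\geq 3r$. In both cases $d>\mu$.

Now let $w$ be a ray of a stacked fan $\Sigma$ which lies in exactly three maximal cones, and let $s$ have degree $d\leq\mu$. Write $s=\sum_mt^{d-m}s_m$ as in the previous proof. The planar case applies to all $s_m$, so the three pieces of $s$ at $w$ coincide. Applying this to the last ray that was inserted, we can undo the starrings one at a time. In the initial fan, each of the four rays lies in exactly three maximal cones, so $s$ is a polynomial.
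\end{proof}

We also need stacked fans with prescribed small pieces. A subfan $\Sigma\subset\Sigma'$ is \emph{full} if every cone of $\Sigma'$ whose rays all belong to $\Sigma$ is a cone of $\Sigma$. Three vectors in a plane are \emph{positively spanning} if the origin lies in the interior of their convex hull.

\begin{lemma}\label{lem:stackedexist}
Let $\dim V=3$, and let $X\subset V$ be a finite set of vectors spanning distinct rays. For each $x\in X$, let $e_{x,1},e_{x,2},e_{x,3}\in V$ have positively spanning images in $V/\dR x$. There is an $\eps_0>0$ such that, for any numbers $\eps_x\in(0,\eps_0)$, the cones
\[
\langle x,\ x+\eps_xe_{x,i},\ x+\eps_xe_{x,j}\rangle,\qquad x\in X,\ i\neq j,
\]
and their faces form a full subfan of a stacked fan.
\end{lemma}

\begin{proof}
Choose a complete simplicial fan with four rays such that each $x\in X$ is interior to a maximal cone. Suppose that $x\neq x'$ lie in the same maximal cone, and view them as points of a triangular cross-section. We star at a general point $c$ near their midpoint. The three angles at $c$ stay bounded away from $\pi$, whereas the angle $xcx'$ is close to $\pi$, so this separates $x$ from $x'$. After finitely many steps, the elements of $X$ are interior to distinct maximal cones. We subdivide each of these cones separately.

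Fix $x$, and choose a linear form $t$ which is positive on the rays of its cone, with $t(x)=1$. We work in the plane $\{t=1\}$, with origin $x$. The cone becomes a triangle with positively spanning vertices $a_1,a_2,a_3$. The rays of the vectors $x+\eps_xe_{x,i}$ become points $\eps'_if_i$, where $f_i=e_{x,i}-t(e_{x,i})x$, and where $\eps'_i>0$ tends to zero with $\eps_x$. The $f_i$ are positively spanning.

If $a'_1,a_2,a_3$ are positively spanning and $\lambda>0$ is small, then starring at $\lambda a'_1$ produces the triangle with vertices $\lambda a_1',a_2,a_3$, which again contains the origin in its interior. So we can change the directions of the vertices one at a time. The positively spanning triples with a given orientation form a connected open subset of $(\dR^2)^3$. Any two of them are therefore related by finitely many changes of one vector. After renumbering the $a_i$, we reach in this way a triangle with vertices $\lambda_if_i$, $\lambda_i>0$. If $\eps'_i<\lambda_i$ for all $i$, we can now star successively at $\eps_1'f_1$, $\eps'_2f_2$, $\eps'_3f_3$ and at the origin. This produces the required cones. The subfan is full, because rays belonging to different elements of $X$ are interior to different cones of the fan obtained in the first paragraph.
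\end{proof}

\section{Construction of the triangulations}
\label{sec:construction}

This section contains the geometric part of the argument. Starting from a graph, we attach simplices of increasing dimension, so that Proposition \ref{prop:doubling} applies at each level and Lemma \ref{lem:stackedrigid} at the last one. No simplex of this hierarchy may be subdivided afterwards, since the doubling principle needs $s$ to be a polynomial on the whole cone $\langle w,u\rangle$.

We treat the finite and the periodic case together. Let $\Gamma$ be either $0$ or $\dZ^n$. A \emph{$\Gamma$-complex} is a $\Gamma$-invariant simplicial complex in $\dR^n$, not necessarily pure, with finitely many orbits of simplices. If $\Gamma=0$, we require it to lie in the interior of a fixed convex polytope $P$. If $\Gamma=\dZ^n$, we require all its simplices to have diameter less than $1/4$. Normal fans $\Sigma_\tau(K)$ of a $\Gamma$-complex $K$ are defined as before. We write $b_\tau$ for the barycentre of $\tau$. The image of a vector $e\in\dR^n$ in $V_\tau$ is by definition the class of $(0,e)$.

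\begin{lemma}\label{lem:attach}
Let $\tau$ be a nonempty face of a $\Gamma$-complex $K$, and let $\Sigma'$ be a simplicial fan in $V_\tau$ containing $\Sigma_\tau(K)$ as a full subfan. Choose $e_1,\ldots,e_m\in\dR^n$ whose images span the new rays of $\Sigma'$, and assign to the $i$-th new ray the point $u_i=b_\tau+\eps e_i$. For $C\in\Sigma'$, let $\sigma_C$ be the simplex spanned by $\tau$ and by the old and new vertices corresponding to the rays of $C$. For all sufficiently small $\eps>0$, the simplices of $K$, the $\Gamma$-translates of the $\sigma_C$ and their faces form a $\Gamma$-complex $K'$ with $\Sigma_\tau(K')=\Sigma'$.
\end{lemma}

\begin{proof}
The vertices of $\sigma_C$ are affinely independent because $C$ is simplicial. Two simplices meet in the face spanned by their common vertices if and only if they are \emph{separated} by an affine function. By this we mean that the function is zero at the common vertices, positive at the other vertices of the first simplex, and negative at the other vertices of the second. The same holds for simplicial cones and linear functions. Pulling back a function which separates $C$ from $C'$, we separate $\sigma_C$ from $\sigma_{C'}$. The simplices of $K$ containing $\tau$ are among the $\sigma_{C'}$.

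Let $\eta\in K$ be a simplex not containing $\tau$. By fullness, the old vertices of $\sigma_C$ span a simplex $\sigma$ of $K$. A function separating $\sigma$ from $\eta$ is positive at $b_\tau$, since some vertex of $\tau$ is not in $\eta$. For small $\eps$ it is positive at all the $u_i$, so it separates $\sigma_C$ from $\eta$. Only finitely many $\eta$ have to be considered. Moreover, $\sigma_C$ lies in an arbitrarily small neighbourhood of $\sigma$. Hence it lies in the interior of $P$ if $\Gamma=0$, and it has diameter less than $1/4$ if $\Gamma=\dZ^n$. In the latter case, $\sigma_C$ and $\sigma_{C'}+z$ are disjoint for $0\neq z\in\Gamma$, as they contain $b_\tau$ and $b_\tau+z$ respectively.
\end{proof}

For $\Gamma=0$, the following extension statement is classical (see \cite[Chapter I]{Bing}). We give the argument in a form which covers the periodic case as well.

\begin{lemma}\label{lem:extend}
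Every $\Gamma$-complex $K$ is a subcomplex of a triangulation $\Delta$ of $P$ (if $\Gamma=0$), or of a periodic triangulation $\Delta$ in which the simplices meeting $K$ have diameter less than $1/4$ (if $\Gamma=\dZ^n$).
\end{lemma}

\begin{proof}
Every finite fan $\Sigma$ of pointed polyhedral cones in a real vector space is a subfan of a complete one (\cite{EI}). Suppose that $\Sigma$ is simplicial, and subdivide all cones outside $\Sigma$ stellarly at an interior ray, in order of decreasing dimension. The result is a complete simplicial fan in which $\Sigma$ is full. We apply this, together with Lemma \ref{lem:attach}, to one nonempty face of $K$ in each orbit. A normal fan which is complete does not change when further simplices are added. We thus obtain a $\Gamma$-complex $K'\supset K$ in which all nonempty faces of $K$ have complete normal fans.

The topological boundary of the support of $K'$ is the subcomplex $B$ of faces whose normal fan is not complete, and it is disjoint from $K$. Choose a triangulation $T$ of $P$, respectively a periodic one, in which every simplex of $K'$ is a union of simplices (a common subdivision, taken on $P$ or on the flat torus). Keep the simplices of $T$ lying in the closure of the complement of $K'$. They induce a subdivision of $B$. We extend it to $K'$ by induction on the dimension: a simplex outside $B$ is left unchanged if its boundary is unchanged, and otherwise it is replaced by the cone from its barycentre over its subdivided boundary. The simplices of $K$ are not affected. All simplices meeting $K$ lie in simplices of $K'$.
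\end{proof}

\begin{proposition}\label{prop:graph}
Let $n\geq 3$, and let $G$ be a $\Gamma$-complex of dimension at most one. There is a triangulation $\Delta\supset G$ as in Lemma \ref{lem:extend} such that, for every vertex $v$ of $G$, the rays given by the edges of $G$ at $v$ form a $2^{n-3}\mu$-rigid set in $\Sigma_v(\Delta)$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} We construct $\Gamma$-complexes $G=K_1\subset\ldots\subset K_{n-2}$ with $\dim K_j\leq j$. For a $(j-1)$-face $\tau$ of $K_j$, let $W_\tau$ be the set of rays of $\Sigma_\tau(K_j)$.

Suppose that $K_j$ is given, with $j\leq n-3$. We treat one $(j-1)$-face $\tau$ of $K_j$ in each orbit, one after the other, and we keep the dimension of the complex at most $j+1$. The current normal fan of $\tau$ therefore has cones of dimension at most two, while $\dim V_\tau=n-j+1\geq 4$. Choose $u\in V_\tau$ outside all subspaces spanned by at most three of its rays. Add the ray $u$ and the cones $\langle w,u\rangle$, $w\in W_\tau$. By the choice of $u$, the cone $\langle w,u\rangle$ meets an old cone only within the ray $w$, and two of the new cones meet only in the ray $u$. We get a simplicial fan in which the old one is full, and we realize it by Lemma \ref{lem:attach}. The new simplices have dimension at most $j+1$. We repeat this until the set $U_\tau$ of added rays is $\kappa$-dense. This happens after finitely many steps if each new $u$ is taken outside the zero set of some nonzero form of degree $\kappa$ vanishing on the previous ones. When all orbits have been treated, we have obtained $K_{j+1}$.

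\textbf{Step 2.} For each $(n-2)$-face $\sigma$ of $K_{n-2}$, choose vectors $e_{\sigma,1},e_{\sigma,2},e_{\sigma,3}\in\dR^n$, depending only on the orbit of $\sigma$, with positively spanning images in the plane $V_\sigma$. By Lemma \ref{lem:attach}, we surround $\sigma$ by three $n$-simplices, with new vertices $b_\sigma+\eps_\sigma e_{\sigma,i}$. These simplices contain no other $(n-2)$-face of $K_{n-2}$, so this can be done for all orbits in turn, with arbitrarily small $\eps_\sigma$.

Now let $\tau$ be an $(n-3)$-face of $K_{n-2}$. Its normal fan has become a fan of the kind considered in Lemma \ref{lem:stackedexist}, where $X$ consists of the classes of the vectors $\widehat b_\sigma$, $\sigma\supset\tau$. We take the $\eps_\sigma$ so small that this lemma applies to every $\tau$. By Lemma \ref{lem:attach}, we enlarge the normal fan of $\tau$ to a stacked fan. The rays in $X$ are already surrounded, so they lie in no new cone. Hence the only vertices of $K_{n-2}$ in the simplices attached at $\tau$ are those of $\tau$, and the normal fans of the other $(n-3)$-faces of $K_{n-2}$ are not affected. We can thus treat all orbits of such faces. Finally, we extend the resulting complex to a triangulation $\Delta$ by Lemma \ref{lem:extend}.

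\textbf{Step 3.} We show by descending induction on $j$ that for every $(j-1)$-face $\tau$ of $K_j$,
\[
W_\tau\text{ is }2^{n-2-j}\mu\text{-rigid in }\Sigma_\tau(\Delta).
\]
For $j=n-2$, the stacked fan of Step 2 is complete, so it equals $\Sigma_\tau(\Delta)$, and Lemma \ref{lem:stackedrigid} applies. Let $j\leq n-3$, and identify the rays of $\Sigma_\tau(\Delta)$ with the corresponding vertices. For $x\in W_\tau\cup U_\tau$, the simplex $\tau'=\tau\cup\{x\}$ is a $j$-face of $K_{j+1}$, and $\Sigma_\tau(\Delta)/x=\Sigma_{\tau'}(\Delta)$. For all $w\in W_\tau$ and $u\in U_\tau$, the simplex $\tau\cup\{w,u\}$ belongs to $K_{j+1}$. Hence $W_{\tau'}$ contains the image of $U_\tau$ if $x\in W_\tau$, and it contains the image of $W_\tau$ if $x\in U_\tau$. By induction, Proposition \ref{prop:doubling} applies with $k=2^{n-3-j}\mu$, and it gives the claim for $\tau$. The case $j=1$ is the proposition.
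\end{proof}

One more application of the doubling principle yields the result from which all our lower bounds follow. We call a finite set in $\dR^n$ $k$-dense if no nonzero polynomial of degree at most $k$ vanishes on it.

\begin{theorem}\label{thm:lower}
Let $n\geq3$.
\begin{enumerate}
\item Let $W$ be a finite set in the interior of a convex polytope $P\subset\dR^n$. There is a triangulation $\Delta$ of $P$, having the points of $W$ among its vertices, such that for $d\leq\kappa$ every $s\in S^r_d(\Delta)$ agrees on $W$ with a polynomial of degree at most $d$.
\item There are a periodic triangulation $\Delta$ and a nonempty $\dZ^n$-invariant set $W$ of vertices with the following property. Let $\Omega\subset\dR^n$ be open and convex, and let $s$ be a function of class $C^r$ on $\Omega$ which is a polynomial of degree at most $d\leq\kappa$ on each $\sigma\cap\Omega$, $\sigma\in\Delta$. Then a single polynomial of degree at most $d$ agrees with $s$ at all points of $W$ whose distance from $\dR^n\setminus\Omega$ exceeds $1$.
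\end{enumerate}
\end{theorem}

\begin{proof}
For part 1, choose points in the interior of $P$ one after the other, until they form a $\kappa$-dense set $U$. Take each of them outside all affine subspaces spanned by at most three points among $W$ and the points chosen before. This is possible since $n\geq 3$, and it ensures that the segments $[w,u]$, for $w\in W$ and $u\in U$, are the edges of a complex $G$. Let $\Delta$ be given by Proposition \ref{prop:graph}. As $\hD/\widehat v=\Sigma_v(\Delta)$, Proposition \ref{prop:doubling} applies to $\hD$ with $k=2^{n-3}\mu$. Hence the vectors $\widehat w$, $w\in W$, form a $\kappa$-rigid set, as claimed.

For part 2, let $W=W_0+\dZ^n$, where $W_0$ is a finite set of points whose coordinates, taken together, are algebraically independent over $\dQ$. We choose $W_0$ such that every open ball of radius $1/32$ contains at least $\binom{\kappa+n}{n}$ points of $W$. The points of $W$ in any set of diameter less than $1$ again have algebraically independent coordinates. Hence any four of them are affinely independent, and every open ball of radius $1/32$ meets $W$ in a $\kappa$-dense set. It follows that the segments of length less than $1/8$ between points of $W$ are the edges of a $\dZ^n$-complex $G$. Let $\Delta$ be given by Proposition \ref{prop:graph}.

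Let $\Omega'$ be the convex set of points whose distance from $\dR^n\setminus\Omega$ exceeds $1$. For $x\in\Omega'$, let $W_x$ be the set of points of $W$ at distance less than $1/16$ from $x$. Any two of them are joined by an edge of $G$, and their stars lie in $\Omega$. We apply Proposition \ref{prop:doubling} to the fan over the union of these stars, with both sets of rays given by $W_x$. We obtain a polynomial $p_x$ of degree at most $d$ which agrees with $s$ on $W_x$. If $|x-y|<1/32$, then $W_x\cap W_y$ is $\kappa$-dense, so $p_x=p_y$. Since $\Omega'$ is connected, $p_x$ does not depend on $x$.
\end{proof}

\section{Degree bounds and examples}
\label{sec:bounds}

We conclude by combining Theorems \ref{thm:upper} and \ref{thm:lower} for each of the three questions raised in the introduction. Throughout this section, $n\geq 3$.

\subsection{Regularity}

\begin{corollary}\label{cor:reg}
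Let $R(n,r)$ be the maximum of $\reg C^r(\hD)$ over all triangulations $\Delta$ in $\dR^n$. Then
\[
2^{n-2}\left\lfloor\frac{3r+1}{2}\right\rfloor<R(n,r)\leq 2^nr+2.
\]
More precisely, every convex polytope of dimension $n$ has a triangulation for which $C^r(\hD)$ has a minimal generator of degree greater than $\kappa$.
\end{corollary}

\begin{proof}
Take $\Delta$ as in part 1 of Theorem \ref{thm:lower}, for a set $W$ with more than $\binom{d_0+n}{n}$ points. The homogeneous splines which agree at all $\widehat w$, $w\in W$, with a form of the same degree span a graded submodule of $C^r(\hD)$. It contains all splines of degree at most $\kappa$. It does not contain all splines of degree $d_0$, because these take arbitrary values on $W$ by Theorem \ref{thm:upper}. So there is a minimal generator of degree greater than $\kappa$, and the regularity is at least its degree. The upper bound is part of Theorem \ref{thm:upper}.
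\end{proof}

\subsection{Locally supported bases}

\begin{corollary}\label{cor:bases}
Every convex polytope of dimension $n$ has a triangulation $\Delta$ such that, for all $d\leq\kappa$, the splines in $S^r_d(\Delta)$ supported in stars of vertices do not span $S^r_d(\Delta)$. For the periodic triangulation of Theorem \ref{thm:lower} and $d\leq\kappa$, the function $1$ is not a locally finite sum of compactly supported splines of degree at most $d$.
\end{corollary}

\begin{proof}
Apply part 1 of Theorem \ref{thm:lower} to a set $W$ which remains $\kappa$-dense after removing any one point. A spline supported in the star of a vertex $v$ vanishes at every interior vertex $w\neq v$, since $w$ lies in an $n$-simplex not containing $v$. The polynomial with which it agrees on $W$ is therefore zero. So all these splines vanish on $W$, and $1$ is not in their span. In the periodic case, a compactly supported spline agrees on $W$ with a polynomial. This polynomial vanishes at all but finitely many points of a translate of $\dZ^n$, so it is zero, and we conclude in the same way.
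\end{proof}

\subsection{Approximation}

The triangulations $h\Delta$ obtained by scaling a periodic one involve only finitely many shapes of simplices. The failure described next is thus not caused by a degeneration of the mesh as $h\to0$.

\begin{corollary}\label{cor:approx}
\begin{enumerate}
\item Let $\Delta$ be the periodic triangulation of Theorem \ref{thm:lower}, let $\Omega\subset\dR^n$ be open and convex, and let $d\leq\kappa$. Let $s_h$ be functions of class $C^r$ on $\Omega$ which are piecewise polynomial of degree at most $d$ with respect to $h\Delta$. If $s_h\to f$ in $L^1_{\rm loc}(\Omega)$ along a sequence $h\to0$, then $f$ is a polynomial of degree at most $d$.
\item If $d\geq 2^nr+1$, then for every periodic triangulation $\Delta$, each compactly supported continuous function is the uniform limit of splines $s_h\in S^r_d(h\Delta)$ as $h\to0$.
\end{enumerate}
\end{corollary}

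\begin{proof}
For part 1, fix $w\in W$ and an $n$-simplex $\sigma$ containing $w$. Then $\sigma\subset w+Q$, where $Q=[-\frac12,\frac12)^n$. There is a constant $C$ with $|q(w)|\leq C\int_\sigma|q|$ for all polynomials $q$ of degree at most $d$. The cubes $Q_x=x+hQ$, for $x\in h(w+\dZ^n)$, tile $\dR^n$. By scaling, we have
\begin{equation}\label{eq:inverse}
h^n|s_h(x)-c|\leq C\int_{Q_x}|s_h-c|
\end{equation}
for every constant $c$, whenever $Q_x\subset\Omega$.

Let $B\Subset B'\Subset\Omega$ be open balls, and let $h$ be small. By Theorem \ref{thm:lower}, there is a polynomial $p_h$ of degree at most $d$ with $p_h(x)=s_h(x)$ for all cubes $Q_x$ meeting $B$. Let $\overline p_h$ and $\overline f_h$ be the step functions whose values on $Q_x$ are $p_h(x)$ and the mean value of $f$. We take this mean value as $c$ in \eqref{eq:inverse} and sum over the cubes. This gives
\[
\|\overline p_h-\overline f_h\|_{L^1(B)}\leq C\|s_h-f\|_{L^1(B')}+C\|f-\overline f_h\|_{L^1(B')}\longrightarrow 0,
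\]
so $\overline p_h\to f$ in $L^1(B)$. By the equivalence of norms on polynomials of degree at most $d$, we have $\|p_h-\overline p_h\|_{L^1(B)}\leq C'h\|p_h\|_{L^1(B)}$, with $C'$ independent of $h$. Hence the $p_h$ are bounded in $L^1(B)$, and they converge to $f$. So $f$ is a polynomial of degree at most $d$ on every such ball, and therefore on $\Omega$.

Part 2 is known, since it follows from the finite elements of \cite{HLW}. It can also be read off from section \ref{sec:filtration}. Proposition \ref{prop:lift} only involves the star of $\tau$, so it holds for periodic triangulations. By the surjectivity of \eqref{eq:symbol} onto each summand, a periodic spline in $F^{i,k}$ can be moved into $F^{i,k+1}$ by subtracting all translates of one compactly supported spline. Starting from the function $1$, we find a compactly supported $\psi\in S^r_d(\Delta)$ with $\sum_{z\in\dZ^n}\psi(x-z)=1$. Then $\sum_zf(hz)\psi(x/h-z)$ converges uniformly to $f$.
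\end{proof}

\subsection{Small values of $n$ and $r$}

The table shows the interval $[\kappa+1,\,2^nr+1]$. It contains the least degree from which on star-supported bases exist for all triangulations, as well as the least degree which guarantees convergence for all periodic triangulations.
\[
\begin{array}{c|c|c|c|c}
 & n=3 & n=4 & n=6 & n=10\\ \hline
r=1 & [5,9] & [9,17] & [33,65] & [513,1025]\\ \hline
r=2 & [7,17] & [13,33] & [49,129] & [769,2049]\\ \hline
r=3 & [11,25] & [21,49] & [81,193] & [1281,3073]
\end{array}
\]
For instance, there is a periodic tetrahedral mesh on which quartic $C^1$ splines approximate nothing but polynomials. In higher dimension, the obstruction cannot be explained by a shortage of splines. For $d\geq(n+1)(r+1)$, every $n$-simplex carries the spline $\prod_v\lambda_v^{r+1}$, extended by zero, and $\kappa\geq(n+1)(r+1)$ as soon as $n\geq5$. The space $S^r_\kappa(\Delta)$ then contains a nonzero function supported in any given $n$-simplex, and yet all of its elements are polynomial on $W$.

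\end{document}
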